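\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\Tr}{{\rm Tr}}
\newcommand{\PM}{{\rm PM}}
\newcommand{\PD}{{\rm PD}}
\newcommand{\Cat}{{\rm Catal}}
\newcommand{\cCat}{\overline{\rm Catal}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Lw}{\mathcal{L}_{1,\infty}}
\newcommand{\sm}{\prec\prec}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Approximate catalysis in the weak trace class ideal]{A complete description of approximate catalysis in the weak trace class ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a positive operator $A$ in an ideal $\cI$, consider the closure in $\cI$ of the set of positive $B$ such that $B\otimes C$ is submajorized by $A\otimes C$ for some nonzero trace class $C$. We describe this closure for every $A$ in $\cI=\Lw$, which solves a problem left open by Aubrun, Sukochev and Zanin. We determine exactly for which $A$ it is given by the inequalities $\Tr(B^p)\leq\Tr(A^p)$, $p>1$, and for which $A$ it is given by these together with the inequalities for Dixmier traces. We also prove that, in a fully symmetric ideal, traces of powers describe the closure for all $A$ if and only if finite rank operators are dense.
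\end{abstract}

\maketitle

\section{Introduction}

Throughout, operators act on a separable Hilbert space $H$ of infinite dimension; direct sums and tensor products are carried back to $H$ by a unitary. The singular values of a compact operator $X$ are $\mu(0,X)\geq\mu(1,X)\geq\cdots$, and we put
$$S_X(t)=\int_0^t\mu(\lfloor r\rfloor,X)\,\mathrm{d}r,\qquad\mbox{so that}\qquad S_X(n)=\sum_{k=0}^{n-1}\mu(k,X).$$
The Hardy--Littlewood submajorization $B\sm A$ means that $S_B\leq S_A$. We write $\cL_p$ for the Schatten ideals and $\Lw$ for the weak trace class ideal, whose quasi-norm is $\|X\|_{1,\infty}=\sup_{k\geq0}(k+1)\mu(k,X)$. A quasi-Banach ideal is a nonzero two-sided ideal $\cI$ of compact operators with a complete quasi-norm such that $\mu(Y)\leq\mu(X)$ implies $\|Y\|_\cI\leq\|X\|_\cI$.

Jonathan and Plenio \cite{JP} discovered, in the context of entanglement transformations, that $B\otimes C\sm A\otimes C$ can hold when $B\sm A$ does not. Such a $C$ is called a \emph{catalyst}. For matrices, the existence of a catalyst is governed by traces of powers \cite{AN,Klimesh,Turgut}; infinitely supported probability vectors are treated in \cite[Section 6]{AN2}. Aubrun, Sukochev and Zanin \cite{ASZ} brought the problem to operator ideals. For a quasi-Banach ideal $\cI\subset\bigcap_{p>1}\cL_p$ and $0\leq A\in\cI$, they defined
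\begin{align*}
\PM(A,\cI)&=\{0\leq B\in\cI:\ \Tr(B^p)\leq\Tr(A^p)\mbox{ for all }p>1\},\\
\Cat(A,\cI)&=\{0\leq B\in\cI:\ B\otimes C\sm A\otimes C\mbox{ for some }0\leq C\in\cL_1,\ C\neq0\}.
\end{align*}
They observed that the closure $\cCat(A,\cI)$ of the second set in $\cI$ lies in the first, and asked the following.

\begin{quest}[{\cite[Question 3]{ASZ}}]\label{question}
Does the equality $\cCat(A,\cI)=\PM(A,\cI)$ hold?
\end{quest}

Their Theorems 4 and 5 state that it holds for all $A$ when $\cI=\cL_1$, and fails for at least one $A$ when $\cI=\Lw$. The obstruction they found comes from the Dixmier traces $\Tr_\omega$ (see Section \ref{section:dixmier}). Set
$$\PD(A,\cI)=\{B\in\PM(A,\cI):\ \Tr_\omega(B)\leq\Tr_\omega(A)\mbox{ for all Dixmier traces on }\cI\}.$$
By \cite[Corollary 10]{ASZ},
\begin{equation}\label{chain}
\cCat(A,\Lw)\subset\PD(A,\Lw)\subset\PM(A,\Lw).
\end{equation}
The description of $\cCat(A,\Lw)$ is stated in \cite{ASZ} as an open problem, and we know of no later progress on it. Our main result solves it. We omit the case $A=0$, in which all three sets equal $\{0\}$.

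\begin{thm}\label{main}
Let $0\leq A,B\in\Lw$ with $A\neq0$. Then $B\in\cCat(A,\Lw)$ if and only if $B\in\PM(A,\Lw)$ and
\begin{equation}\label{criterion}
\limsup_{n\to\infty}\frac1{S_A(n)}\sum_{k=0}^{n-1}\Big(\mu(k,B)-\frac{\e}{k+1}\Big)_+\leq1\quad\mbox{for every }\e>0.
\end{equation}
The closure is the same if only finite rank catalysts are allowed.
\end{thm}

With this criterion we decide, for every $A$, which of the larger sets in \eqref{chain} coincide with the closure.

\begin{thm}\label{sharp}
Let $0\leq A\in\Lw$ with $A\neq0$.
\begin{enumerate}[{\rm (i)}]
\item We have $\cCat(A,\Lw)=\PM(A,\Lw)$ if and only if
\begin{equation}\label{slow}
\lim_{n\to\infty}\frac{S_A(n^2)}{S_A(n)}=1.
\end{equation}
\item We have $\cCat(A,\Lw)=\PD(A,\Lw)$ if and only if either \eqref{slow} holds or $\liminf_{n\to\infty}S_A(n)/\log n>0$.
\end{enumerate}
\end{thm}

Part (i) replaces the existence statement of \cite[Theorem 5]{ASZ} by the list of all counterexamples. Part (ii) shows that there are obstructions which no Dixmier trace detects. For instance, let $\mu(k,A)=(k+1)^{-1}\log^{-\alpha}(k+2)$. If $\alpha=0$, only the second inclusion in \eqref{chain} is strict. If $0<\alpha<1$, the first one is strict. If $\alpha\geq1$, the three sets coincide.

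Traces of powers and Dixmier traces do become a complete family of obstructions once $A$ may be perturbed as well. This remains true in the Lorentz ideals
$$\cM_\psi=\Big\{X\mbox{ compact}:\ \|X\|_\psi:=\sup_{t>0}\frac{S_X(t)}{\psi(t)}<\infty\Big\},$$
where $\psi$ is an increasing concave function on $[0,\infty)$ such that
\begin{equation}\label{psi}
\psi(0)=0,\qquad\lim_{t\to\infty}\psi(t)=\infty,\qquad\lim_{t\to\infty}\frac{\psi(2t)}{\psi(t)}=1.
\end{equation}
The choice $\psi(t)=\log(1+t)$ gives the Dixmier--Macaev ideal $\cM_{1,\infty}$.

\begin{thm}\label{dixmier}
Let either $\cI=\cM_\psi$ with $\psi$ as in \eqref{psi}, or $\cI=\Lw$ and $\psi(t)=\log(1+t)$. Let $0\leq A,B\in\cI$.
\begin{enumerate}[{\rm (i)}]
\item If $\liminf_{t\to\infty}S_A(t)/\psi(t)>0$, then $\cCat(A,\cI)=\PD(A,\cI)$.
\item In general, $B\in\PD(A,\cI)$ if and only if there are positive $A_j\to A$ and $B_j\to B$ in $\cI$ with $B_j\in\Cat(A_j,\cI)$.
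\end{enumerate}
\end{thm}

Our last result answers Question \ref{question} for all \emph{fully symmetric} ideals, that is, those in which $Y\sm X\in\cI$ implies $Y\in\cI$ and $\|Y\|_\cI\leq\|X\|_\cI$.

\begin{thm}\label{fully}
Let $\cI\subset\bigcap_{p>1}\cL_p$ be a fully symmetric quasi-Banach ideal. Then $\cCat(A,\cI)=\PM(A,\cI)$ for every $0\leq A\in\cI$ if and only if finite rank operators are dense in $\cI$.
\end{thm}

All the sufficiency statements rest on a single lemma, proved in Section \ref{section:finite}. Theorem \ref{dixmier} is proved in Section \ref{section:dixmier}, Theorems \ref{main} and \ref{sharp} in Section \ref{section:weak}, and Theorem \ref{fully} in Section \ref{section:fully}. The construction needed for Theorem \ref{sharp} occupies Section \ref{section:construction}.

\section{Finite rank catalysts and the case of $\cL_1$}\label{section:finite}

We use without comment the following standard facts (see e.g.\ \cite{LSZ}): the function $S_X$ is nondecreasing and concave, $S_{X+Y}\leq S_X+S_Y$, $\mu(k+l,X+Y)\leq\mu(k,X)+\mu(l,Y)$, and $Y\sm X$ implies $\|Y\|_p\leq\|X\|_p$ for $p\geq1$. The symbol $P_m$ denotes a projection of rank $m$. A positive compact $X$ can be written as $\sum_k\mu(k,X)p_k$ with pairwise orthogonal rank one projections $p_k$, and we set $X_{[m,n)}=\sum_{m\leq k<n}\mu(k,X)p_k$.

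Since $S_X(t)$ is the supremum of $\sum_kw_k\mu(k,X)$ over $0\leq w_k\leq1$ with $\sum_kw_k\leq t$, a compact direct sum satisfies
\begin{equation}\label{sum}
S_{\bigoplus_iX_i}(t)=\sup\Big\{\sum_iS_{X_i}(t_i):\ t_i\geq0,\ \sum_it_i\leq t\Big\}.
\end{equation}
The operators $X\otimes C$ and $\bigoplus_i\mu(i,C)X$ have the same singular values. Hence submajorization is preserved by direct sums and by tensoring with $C$. Moreover, if $C\geq0$ and $\Tr(C)=1$, then for all integers $m\geq1$ and all $t>0$,
\begin{equation}\label{tensor}
S_C(m)S_X(t/m)\leq S_{X\otimes C}(t)\leq S_X(t).
\end{equation}
For such $C$ we therefore have
\begin{equation}\label{necessary}
B\otimes C\sm A\otimes C\quad\Longrightarrow\quad S_C(m)S_B(t)\leq S_A(mt).
\end{equation}

The finite-dimensional input is the next lemma, which comes from \cite{Turgut} and \cite[Lemma 2]{AN}. We quote it in the form of \cite[Lemma 6]{ASZ}.

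\begin{lem}\label{matrix}
If $A$ and $B$ are positive, have finite rank, and satisfy $\|B\|_p<\|A\|_p$ for all $p\in[1,\infty]$, then $B\otimes C\sm A\otimes C$ for some nonzero $C\geq0$ of finite rank.
\end{lem}

In \cite{ASZ} this lemma is applied to truncations of $A$ and $B$, and the tail of $B$ is discarded. In $\Lw$ that tail need not be small, so we have to keep it. We do so by cutting at a place beyond which no catalyst is needed. For $A\neq0$, let
$$\rho(B,A)=\limsup_{n\to\infty}\frac{S_B(n)}{S_A(n)}.$$

\begin{lem}\label{key}
Let $0\leq A,B\in\bigcap_{p>1}\cL_p$, $A\neq0$, satisfy $\Tr(B^p)\leq\Tr(A^p)$ for all $p>1$. Suppose that $A\in\cL_1$ or that $\rho(B,A)\leq1$. Then for every $\lambda\in(0,1)$ there is a nonzero $C\geq0$ of finite rank such that $\lambda B\otimes C\sm A\otimes C$.
\end{lem}

\begin{proof}
Passing to limits in $p$ gives $\|B\|_p\leq\|A\|_p$ for all $p\in[1,\infty]$.

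Suppose first that $A\in\cL_1$, so that $B\in\cL_1$ too. Choose $n$ with $\|A_{[n,\infty)}\|_1+\|B_{[n,\infty)}\|_1<(1-\lambda)\|A\|_\infty$, and let $B'=\lambda(B_{[0,n)}\oplus\|B_{[n,\infty)}\|_1P_1)$. For $p\in[1,\infty]$,
$$\|B'\|_p\leq\lambda\|A\|_p+\|B_{[n,\infty)}\|_1<\|A\|_p-\|A_{[n,\infty)}\|_1\leq\|A_{[0,n)}\|_p.$$
Lemma \ref{matrix} gives $C$ with $B'\otimes C\sm A_{[0,n)}\otimes C$. This suffices, because $\lambda B\sm B'$ and $A_{[0,n)}\sm A$.

Suppose now that $A\notin\cL_1$ and $\rho(B,A)\leq1$. Then $D(n)=S_A(n)-\lambda S_B(n)$ tends to $+\infty$, so the set
$$\mathcal{N}=\{n:\ 0<D(n)\leq D(m)\mbox{ for all }m\geq n\}$$
is infinite. By its definition,
\begin{equation}\label{blocks}
\lambda B_{[n,m)}\sm A_{[n,m)},\qquad n\in\mathcal{N},\quad n<m\leq\infty.
\end{equation}
Fix $n_0\in\mathcal{N}$. As $D(n_0)>0$, there is $p_0>1$ such that $\|\lambda B_{[0,n_0)}\|_p^p<\|A_{[0,n_0)}\|_p^p$ for $1\leq p\leq p_0$. Choose $n\in\mathcal{N}$, $n>n_0$, with $\|A_{[n,\infty)}\|_{p_0}<(1-\lambda)\|A\|_\infty$. We claim that
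$$\|\lambda B_{[0,n)}\|_p<\|A_{[0,n)}\|_p,\qquad1\leq p\leq\infty.$$
For $p\leq p_0$, add to the previous strict inequality the bound $\|\lambda B_{[n_0,n)}\|_p^p\leq\|A_{[n_0,n)}\|_p^p$, which follows from \eqref{blocks}. For $p\geq p_0$, we have
$$\|A_{[0,n)}\|_p\geq\|A\|_p-\|A_{[n,\infty)}\|_{p_0}>\lambda\|A\|_p\geq\|\lambda B_{[0,n)}\|_p.$$
Lemma \ref{matrix} now gives $C$ with $\lambda B_{[0,n)}\otimes C\sm A_{[0,n)}\otimes C$. By \eqref{blocks}, we also have $\lambda B_{[n,\infty)}\otimes C\sm A_{[n,\infty)}\otimes C$. The direct sum of these two relations is the assertion.
\end{proof}

\begin{rem}
This already strengthens \cite[Theorem 4]{ASZ}. If $B\in\PM(A,\cL_1)$, the approximants can be taken to be $\lambda B$, and these converge to $B$ in any quasi-norm. Thus Question \ref{question} has a positive answer for every quasi-Banach ideal $\cI\subset\cL_1$.
\end{rem}

\section{Dixmier traces}\label{section:dixmier}

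On $\Lw$ we follow \cite{ASZ}: every generalized limit $\omega$ on $\ell_\infty$ defines a Dixmier trace by
$$\Tr_\omega(X)=\omega\Big(\Big\{\frac{S_X(n)}{\log(1+n)}\Big\}_{n\geq1}\Big),\qquad X\geq0.$$
The upper limit of a bounded real sequence is the largest of its generalized limits. Therefore $\Tr_\omega(B)\leq\Tr_\omega(A)$ holds for all $\omega$ exactly when
\begin{equation}\label{weakdixmier}
\limsup_{n\to\infty}\frac{S_B(n)-S_A(n)}{\log(1+n)}\leq0.
\end{equation}
On $\cM_\psi$ the Dixmier traces are given by $\Tr_\omega(X)=\omega(S_X/\psi)$ for $X\geq0$. Here $\omega$ is a state on $L_\infty(0,\infty)$ which vanishes on functions of bounded support and is invariant under all dilations $f\mapsto f(a\,\cdot)$, $a>0$ (see \cite[Chapter 6]{LSZ}). Additivity of $\Tr_\omega$ will not be used.

In the rest of this section, $\cI$ and $\psi$ are as in Theorem \ref{dixmier}. Note that $\psi(at)/\psi(t)\to1$ as $t\to\infty$ for every $a>0$.

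The next lemma turns the inequalities for Dixmier traces into an asymptotic submajorization. The catalyst in its proof is a dyadic version of the embezzling state of van Dam and Hayden \cite{vDH}. The passage from invariant states to averages over long intervals is the classical one for Banach limits \cite{Sucheston}.

\begin{lem}\label{averaging}
Let $B\in\PD(A,\cI)$ and $\e>0$. There is a finite rank $C\geq0$ with $\Tr(C)=1$ such that $S_{B\otimes C}(n)\leq S_{A\otimes C}(n)+\e\psi(n)$ for all large $n$.
\end{lem}

\begin{proof}
If $\cI=\Lw$, take $C=P_1$ and use \eqref{weakdixmier}. Let $\cI=\cM_\psi$. For $r=2^l$, $l\geq1$, set
$$C_r=\frac1r\bigoplus_{j=0}^{r-1}2^{-j}P_{2^j}.$$
Then $\Tr(C_r)=1$. Since $S_{X\otimes2^{-j}P_{2^j}}(t)=S_X(2^{-j}t)$, formula \eqref{sum} yields
$$\frac1r\sum_{j=0}^{r-1}S_X(2^{-j-l}t)\leq S_{X\otimes C_r}(t)\leq\frac1r\sum_{j=0}^{r-1}S_X(2^{-j}t).$$
On $[0,\infty)$, the function $y\mapsto S_X(2^{-y}t)$ is nonincreasing with values in $[0,S_X(t)]$. Comparing the sums with integrals, we get
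\begin{equation}\label{average}
\Big|S_{X\otimes C_r}(t)-\frac1r\int_0^rS_X(2^{-y}t)\,\mathrm{d}y\Big|\leq\frac lrS_X(t).
\end{equation}

Suppose that no $C_r$ has the required property. Then there are integers $t_r\geq4^r$ such that
$$\psi(t_r)\leq\Big(1+\frac1r\Big)\psi(2^{-r}t_r),\qquad S_{B\otimes C_r}(t_r)>S_{A\otimes C_r}(t_r)+\e\psi(t_r).$$
Let $\omega$ be a weak$^*$ cluster point of the sequence of states $\omega_r(f)=\frac1r\int_0^rf(2^{-y}t_r)\,\mathrm{d}y$. The value $\omega_r(f)$ depends only on the restriction of $f$ to $[2^r,\infty)$, and dilating $f$ by $a$ changes it by at most $2|\log_2a|\,\|f\|_\infty/r$. So $\omega$ defines a Dixmier trace. By \eqref{average} and the choice of $t_r$,
$$\Big|\omega_r\Big(\frac{S_X}\psi\Big)-\frac{S_{X\otimes C_r}(t_r)}{\psi(t_r)}\Big|\leq\frac{l+1}r\|X\|_\psi,\qquad X\in\cM_\psi.$$
It follows that $\Tr_\omega(B)\geq\Tr_\omega(A)+\e$, contrary to the hypothesis.
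\end{proof}

\begin{proof}[Proof of Theorem \ref{dixmier}]
We begin with necessity. For $\cI=\Lw$, the inclusion $\Cat(A,\cI)\subset\PD(A,\cI)$ is part of \eqref{chain}. For $\cI=\cM_\psi$, divide the inequality in \eqref{necessary} by $\psi(t)$ and apply $\omega$. Dilation invariance and $\psi(mt)/\psi(t)\to1$ give $S_C(m)\Tr_\omega(B)\leq\Tr_\omega(A)$, and the same inclusion follows as $m\to\infty$.

Each $\Tr_\omega$ is continuous on the positive cone of $\cI$, because $|S_X-S_Y|\leq S_{X-Y}$. Each $\|\cdot\|_p$ with $p>1$ is continuous as well, because $\mu(n-1,X)\leq\|X\|_\psi\psi(n)/n$ and $\psi(n)=O(n^\delta)$ for every $\delta>0$. Hence the relation $B\in\PD(A,\cI)$ is closed in $\cI\times\cI$. This proves the inclusion $\subset$ in (i) and the ``if'' part of (ii).

Now let $B\in\PD(A,\cI)$ and suppose that $c=\liminf_{t\to\infty}S_A(t)/\psi(t)>0$. Given $\e>0$, take $C$ from Lemma \ref{averaging}. Using \eqref{tensor} with $m$ equal to the rank of $C$, we get $\liminf_{t\to\infty}S_{A\otimes C}(t)/\psi(t)\geq c$. Therefore $\rho(B\otimes C,A\otimes C)\leq1+\e/c$. Put $\lambda=(1+\e/c)^{-1}$. Lemma \ref{key}, applied to $A\otimes C$ and $\lambda B\otimes C$, gives a nonzero finite rank $C'\geq0$ with
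$$\lambda^2B\otimes C\otimes C'\sm A\otimes C\otimes C'.$$
So $\lambda^2B\in\Cat(A,\cI)$. Letting $\e\to0$ completes the proof of (i).

For a general $A=\sum_k\mu(k,A)p_k$, set $A_j=A+\frac1j\sum_k(\psi(k+1)-\psi(k))p_k$. Then $\|A_j-A\|_\cI\leq1/j$ and $S_{A_j}(n)=S_A(n)+\psi(n)/j$. By (i), we have $\PD(A,\cI)\subset\PD(A_j,\cI)=\cCat(A_j,\cI)$ for every $j$, and (ii) follows.
\end{proof}

\section{The case of $\Lw$}\label{section:weak}

In $\Lw$, the hypothesis $\rho(B,A)\leq1$ of Lemma \ref{key} is necessary for catalysis.

\begin{lem}\label{ratio}
If $0\leq A\in\Lw$, $A\neq0$ and $B\in\Cat(A,\Lw)$, then $\rho(B,A)\leq1$.
\end{lem}

\begin{proof}
Fix $m\geq1$. The difference $S_A(mn)-S_A(n)$ is at most $\|A\|_{1,\infty}\log m$, and it tends to $0$ as $n\to\infty$ if $A\in\cL_1$. So $S_A(mn)/S_A(n)\to1$ whether or not $A\in\cL_1$. If $C$ is a catalyst of trace one, \eqref{necessary} gives $S_C(m)\rho(B,A)\leq1$. Let $m\to\infty$.
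\end{proof}

The condition $\rho(B,A)\leq1$ need not survive taking limits in $B$. What survives is \eqref{criterion}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $B\in\cCat(A,\Lw)$. Then $B\in\PM(A,\Lw)$ by \eqref{chain}. Fix $\e>0$ and an integer $m\geq2$, and choose $B'\in\Cat(A,\Lw)$ with $\|B-B'\|_{1,\infty}\leq\e/m$. Since $m(\lfloor k/m\rfloor+1)\geq k+1$, we have
$$\mu(k,B)\leq\mu(k-\lfloor k/m\rfloor,B')+\mu(\lfloor k/m\rfloor,B-B')\leq\mu(k-\lfloor k/m\rfloor,B')+\frac\e{k+1}.$$
For $0\leq k<n$, the integers $k-\lfloor k/m\rfloor$ lie in $[0,n)$. Positive multiples of $m-1$ occur among them at most twice, and other values at most once. Also, for $j\geq1$, the number $\mu(j(m-1),B')$ does not exceed the average of the $m-1$ preceding singular values. Hence
$$\sum_{k=0}^{n-1}\Big(\mu(k,B)-\frac\e{k+1}\Big)_+\leq\Big(1+\frac1{m-1}\Big)S_{B'}(n).$$
By Lemma \ref{ratio}, the upper limit in \eqref{criterion} is at most $1+\frac1{m-1}$. As $m$ is arbitrary, \eqref{criterion} holds.

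Conversely, suppose that $B=\sum_k\mu(k,B)q_k$ belongs to $\PM(A,\Lw)$ and satisfies \eqref{criterion}. For $\e>0$, put
$$b_k=\Big(\mu(k,B)-\frac\e{k+1}\Big)_+,\qquad B_\e=\sum_kb_kq_k.$$
Then $\|B-B_\e\|_{1,\infty}\leq\e$ and $B_\e\in\PM(A,\Lw)$. The sequence $(b_k)$ need not be monotone, but $b_k\leq\mu(n,B)$ for $k\geq n$. Thus
$$S_{B_\e}(n)\leq\sum_{k=0}^{n-1}b_k+n\mu(n,B)\leq\sum_{k=0}^{n-1}b_k+\|B\|_{1,\infty}.$$
If $A\notin\cL_1$, this and \eqref{criterion} give $\rho(B_\e,A)\leq1$. So Lemma \ref{key} applies in all cases, and $\lambda B_\e\in\Cat(A,\Lw)$, with a finite rank catalyst, for every $\lambda\in(0,1)$. It remains to let $\lambda\to1$ and $\e\to0$.
\end{proof}

Theorem \ref{sharp} requires two more lemmas. The first is a one-sided form of Karamata's Tauberian theorem of index zero (compare \cite[Theorem 1.7.1]{BGT}), which we prove directly.

\begin{lem}\label{tauberian}
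If $0\leq A\in\Lw$, $A\neq0$, satisfies \eqref{slow}, then $\rho(B,A)\leq1$ for every $B\in\PM(A,\Lw)$.
\end{lem}

\begin{proof}
We may suppose that $\|A\|_{1,\infty}=1$ and $B\neq0$. The numbers $\gamma_n=\sup_{m\geq n}S_A(m^2)/S_A(m)-1$ tend to $0$. Fix $\eta>0$ and, for $n\geq2$, put $s=\eta/\log n$. On the range $n^{2^j}\leq k<n^{2^{j+1}}$ we have $\mu(k,A)^s\leq e^{-\eta2^j}$, and the sum of $\mu(k,A)$ over this range is at most $\gamma_n(1+\gamma_n)^jS_A(n)$. Therefore, as $n\to\infty$,
$$\Tr(A^{1+s})\leq S_A(n)\Big(1+\gamma_n\sum_{j\geq0}(1+\gamma_n)^je^{-\eta2^j}\Big)=(1+o(1))S_A(n).$$
By H\"older's inequality,
$$\|B\|_\infty^sS_B(n)\leq S_B(n)^{1+s}\leq n^s\Tr(B^{1+s})\leq e^\eta(1+o(1))S_A(n).$$
Since $\|B\|_\infty^s\to1$, we get $\rho(B,A)\leq e^\eta$, and $\eta>0$ was arbitrary.
\end{proof}

The second lemma is the most technical part of the paper, and its proof is deferred to Section \ref{section:construction}.

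\begin{lem}\label{construction}
Let $0\leq A\in\Lw$, $A\neq0$, and suppose that \eqref{slow} fails. Then some $B\in\PM(A,\Lw)$ violates \eqref{criterion}. If in addition $\liminf_{n\to\infty}S_A(n)/\log n=0$, then $B$ can be chosen with $S_B(n)=o(\log n)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{sharp}]
If \eqref{slow} holds, Lemmas \ref{tauberian} and \ref{key} show that the three sets in \eqref{chain} coincide. Suppose that \eqref{slow} fails. By Theorem \ref{main}, the operator $B$ of Lemma \ref{construction} is not in $\cCat(A,\Lw)$, which proves (i). If $\liminf S_A(n)/\log n>0$, then $\cCat(A,\Lw)=\PD(A,\Lw)$ by Theorem \ref{dixmier}. Otherwise we may take $S_B(n)=o(\log n)$. All Dixmier traces then vanish on $B$, so $B\in\PD(A,\Lw)\setminus\cCat(A,\Lw)$. This proves (ii).
\end{proof}

\section{The case of fully symmetric ideals}\label{section:fully}

The counterexample in this section uses no singular traces. It starts from the discretization of a concave function that is standard in interpolation theory (see \cite{BK}).

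\begin{proof}[Proof of Theorem \ref{fully}]
Suppose that finite rank operators are dense in $\cI$. Let $A\neq0$ and $B\in\PM(A,\cI)$. If $R$ has rank at most $n$, then $\mu(k+n,B)\leq\mu(k,B-R)$ for all $k$, so $\|B_{[n,\infty)}\|_\cI\leq\|B-R\|_\cI$. Thus $B_{[0,n)}\to B$ in $\cI$. Either $A\in\cL_1$ or $\rho(B_{[0,n)},A)=0$, so $B_{[0,n)}\in\cCat(A,\cI)$ by Lemma \ref{key}. Hence $B\in\cCat(A,\cI)$.

Suppose now that they are not dense. By the polar decomposition, some positive $X\in\cI$ is at distance $\delta>0$ from the finite rank operators. Every $Y\in\cL_1$ satisfies $Y\sm\|Y\|_1P_1$, whence $\|Y\|_\cI\leq\|Y\|_1\|P_1\|_\cI$. It follows that $X\notin\cL_1$. So $S_X(n)\to\infty$, while $S_X(n)/n$ decreases to $0$.

We first construct $B$. Let $n_0=1$, and let $n_{i+1}$ be the least integer $n$ such that
$$S_X(n)\geq17S_X(n_i)\quad\mbox{and}\quad\frac{S_X(n)}n\leq\frac{S_X(n_i)}{17n_i}.$$
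Put $m_i=S_X(n_i)$ and $\beta_i=m_i/n_i$. By minimality, either $S_X(n_{i+1}-1)<17m_i$, or $\beta_i<17S_X(n_{i+1}-1)/(n_{i+1}-1)\leq34\beta_{i+1}$. In both cases, monotonicity of $S_X(n)$ and of $S_X(n)/n$ gives
\begin{equation}\label{discrete}
\max\{m_i,n\beta_{i+1}\}\leq S_X(n)\leq34\max\{m_i,n\beta_{i+1}\},\qquad n_i\leq n<n_{i+1}.
\end{equation}
Let $B=\bigoplus_{i\geq0}\beta_iP_{n_i}$. For $n_i\leq n<n_{i+1}$, we have $S_B(n)\leq\sum_{j\leq i}m_j+n\beta_{i+1}\leq3S_X(n)$. Hence $B\in\cI$, and $\Tr(B^{1+s})=\sum_im_i\beta_i^s$ is finite for all $s>0$. Note also that $S_B(n_i)\geq m_i$.

We obtain $A$ by spreading out the blocks of $2B$. Choose integers $0\leq i_1<i_2<\cdots$ such that
$$\sum_{i>i_l}m_i(\beta_i/\beta_0)^{1/(l+1)}\leq\frac{m_0}4,\qquad l\geq1.$$
The sequence $r_i=\min\{l\geq1:i\leq i_l\}$ is nondecreasing and unbounded. Set
$$A=\bigoplus_{i\geq0}\frac{2\beta_i}{r_i}P_{r_in_i}.$$
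Then $A\sm2B$, so $A\in\cI$. Given $s>0$, let $l\geq1$ be the least integer with $s\geq1/(l+1)$. Either $l=1$ or $s<1/l$, so $l^{-s}\geq e^{-1/e}>2/3$. Moreover, $\sum_{i>i_l}m_i\beta_i^s\leq\frac14m_0\beta_0^s\leq\frac14\Tr(B^{1+s})$. Therefore
$$\Tr(A^{1+s})\geq2l^{-s}\sum_{i\leq i_l}m_i\beta_i^s\geq2\cdot\frac23\cdot\frac34\Tr(B^{1+s})=\Tr(B^{1+s}),$$
that is, $B\in\PM(A,\cI)$.

Finally, let $B'\in\Cat(A,\cI)$ have a catalyst $C$ of trace one, and choose $N$ with $S_C(N)\geq1/2$. By \eqref{necessary},
$$S_{B'}(n_i)\leq2S_A(Nn_i)\leq4\sum_{j<i}m_j+\frac{4Nm_i}{r_i}\leq\Big(\frac14+\frac{4N}{r_i}\Big)m_i.$$
So $Z=B-B'$ satisfies $S_Z(n_i)\geq m_i/2$ for all large $i$. Since $S_Z$ is nondecreasing and concave, \eqref{discrete} shows that $S_X(n)\leq68S_Z(n)$ for all $n$ beyond some $n_*$. Take $k$ so large that $n_*\mu(k,X)\leq68\|Z\|_\infty$. Then $X_{[k,\infty)}\sm68Z$, and
$$\delta\leq\|X_{[k,\infty)}\|_\cI\leq68\|B-B'\|_\cI.$$
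Thus $B\notin\cCat(A,\cI)$.
\end{proof}

\begin{rem}
Full symmetry cannot be dropped from Theorem \ref{fully}. Consider the ideal $\cI\subset\Lw$ with quasi-norm $\sup_k(k+1)\log(k+2)\mu(k,X)$. Finite rank operators are not dense in it. However, $S_A(n^2)-S_A(n)$ is bounded for $A\in\cI$, so every nonzero $A\in\cI$ satisfies \eqref{slow}. By Lemmas \ref{tauberian} and \ref{key}, $\cCat(A,\cI)=\PM(A,\cI)$ for all $0\leq A\in\cI$.
\end{rem}

\section{Proof of Lemma \ref{construction}}\label{section:construction}

Like the example in \cite[Lemma 11]{ASZ}, our $B$ consists of widely separated blocks. Here their positions and lengths must be adapted to the given $A$.

By homogeneity we assume that $\|A\|_{1,\infty}=1$. Write $S=S_A$ and $a(t)=\mu(\lfloor t\rfloor,A)$. Since \eqref{slow} fails, $A\notin\cL_1$, so $S$ is a homeomorphism of $[0,\infty)$. Define
$$Y(u)=\log S^{-1}(u),\qquad u\geq1.$$
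From $S(1)\leq1$ and $a(t)\leq1/t$ we obtain
\begin{equation}\label{expanding}
Y(1)\geq0,\qquad Y(v)-Y(u)\geq v-u\quad(v\geq u\geq1).
\end{equation}
For $u\geq0$, the integral of $a$ over $[S^{-1}(u),S^{-1}(u+1)]$ equals $1$. As $a$ is nonincreasing, $a(S^{-1}(u))\geq e^{-Y(u+1)}$. The substitution $u=S(t)$ now gives
\begin{equation}\label{laplace}
\Tr(A^{1+s})=\int_0^\infty a(S^{-1}(u))^s\,\mathrm{d}u\geq\int_1^\infty e^{-sY(u)}\,\mathrm{d}u,\qquad s>0.
\end{equation}

\smallskip
\emph{Step 1: choice of scales.} Fix $q\in(1,2]$ such that $S(n^2)\geq q^2S(n)$ for infinitely many $n$. Put $y_i=Y(q^i)$ for $i\geq0$ and $d_i=y_i-y_{i-1}$ for $i\geq1$. By \eqref{expanding},
\begin{equation}\label{gaps}
y_i\geq q^i-1,\qquad y_i\geq d_i\geq(1-q^{-1})q^i.
\end{equation}
Call an index $i\geq1$ \emph{good} if $d_{i+1}\leq4d_i$.

There are infinitely many good indices. Indeed, let $n$ be large with $S(n^2)\geq q^2S(n)$, and define $i$ by $q^{i-1}<S(n)\leq q^i$. Then $y_{i+1}\leq2\log n\leq2y_i$. So $d_{i+1}\leq y_i$ for infinitely many $i$. If no index $i>i_0$ were good, summing a geometric series would give $y_i\leq y_{i_0}+d_{i+1}/3$ for all $i>i_0$. These two facts are incompatible with $y_i\to\infty$.

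If $\liminf S(n)/\log n=0$, then $y_i/q^i$ is unbounded on the set of good indices. To see this, note that $q^{h-1}<S(n)\leq q^h$ implies $y_h/q^h\geq\log n/(qS(n))$. So $y_h/q^h$ is unbounded over all $h\geq1$. Given $h$, let $i$ be the first good index with $i\geq h$. Then $y_i\geq y_h$ and, since $q^2\leq4$,
$$y_i\geq d_i\geq4^{i-h}d_h\geq(1-q^{-1})q^{2i-h}.$$
Multiplying the two bounds gives $(y_i/q^i)^2\geq(1-q^{-1})y_h/q^h$, which proves the claim.

\smallskip
\emph{Step 2: the contribution of a good scale.} We fix $\theta\in(0,\frac1{2q}]$ such that
\begin{equation}\label{theta}
(q^{-1}-\theta)e^z+(1-q^{-1})+(q-1)e^{-4z}\geq(1+\theta)e^{\theta z},\qquad z\geq0.
\end{equation}
Such a $\theta$ exists. For $z\geq z_0:=2\log(4q)$ and any $\theta\in(0,\frac1{2q}]$, the left side is at least $e^z/(2q)\geq2e^{z/2}$, which exceeds the right side. On the compact interval $[0,z_0]$ the inequality is strict for $\theta=0$, and so it holds for small $\theta$.

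Let $\kappa=\theta(1-q^{-1})\leq1/4$, and let $i$ be good with $\theta q^i\geq1$. On the intervals $[\theta q^i,q^{i-1}]$, $[q^{i-1},q^i]$ and $[q^i,q^{i+1}]$, the function $Y$ is at most $y_i-d_i$, $y_i$ and $y_i+4d_i$ respectively. Using \eqref{theta} with $z=sd_i$, and then \eqref{gaps}, we find that for all $s>0$,
\begin{equation}\label{scale}
\int_{\theta q^i}^{q^{i+1}}e^{-sY(u)}\,\mathrm{d}u\geq(1+\theta)q^ie^{-s(y_i-\theta d_i)}\geq(1+\theta)q^ie^{-s(y_i-\kappa q^i)}.
\end{equation}

\smallskip
\emph{Step 3: definition of $B$.} Set
$$L=\frac{1+\theta}\kappa,\qquad M_i=\lceil Le^{y_i-\kappa q^i}\rceil,\qquad N_i=\lfloor M_ie^{\kappa q^i}\rfloor.$$
By \eqref{gaps}, for large $i$ we have
\begin{equation}\label{sizes}
\log M_i\geq y_i/2,\qquad\log N_i=y_i+O(1),\qquad\log(N_i/M_i)=\kappa q^i+o(1).
\end{equation}
Choose an infinite set $J$ of good indices with $\theta q^i\geq1$, so sparse that $q^{i+1}\leq\theta q^{i'}$ and $N_i\leq M_{i'}$ whenever $i<i'$ are in $J$. If $\liminf S(n)/\log n=0$, we also require, as Step 1 allows, that $y_i/q^i\to\infty$ along $J$. Let $B$ be the diagonal operator with entries
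$$b_k=\frac L{k+1}\quad\mbox{if }k\in\bigcup_{i\in J}[M_i,N_i),\qquad b_k=0\quad\mbox{otherwise}.$$
Clearly $0\leq B\in\Lw$.

\smallskip
\emph{Step 4: verification.} The entries in the block $[M_i,N_i)$ are at most $L/M_i\leq e^{-(y_i-\kappa q^i)}$, and their sum is at most $L\log(N_i/M_i)\leq(1+\theta)q^i$. The intervals $(\theta q^i,q^{i+1})$, $i\in J$, are disjoint subsets of $(1,\infty)$. So \eqref{scale} and \eqref{laplace} give
$$\Tr(B^{1+s})\leq\sum_{i\in J}(1+\theta)q^ie^{-s(y_i-\kappa q^i)}\leq\Tr(A^{1+s}),\qquad s>0.$$
Thus $B\in\PM(A,\Lw)$.

For $i\in J$, the block $[M_i,N_i)$ alone shows that $\mu(k,B)\geq L/(M_i+k+1)$ for $k<N_i-M_i$. Take $\e=\theta/(2\kappa)$. As $i\to\infty$ in $J$, we obtain from \eqref{sizes} that
\begin{align*}
\sum_{k=0}^{N_i-1}\Big(\mu(k,B)-\frac\e{k+1}\Big)_+&\geq\sum_{k=M_i}^{N_i-M_i-1}\Big(\frac L{M_i+k+1}-\frac\e{k+1}\Big)\\
&=(L-\e)\log\frac{N_i}{M_i}+O(1)=\Big(1+\frac\theta2\Big)q^i+O(1).
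\end{align*}
On the other hand, $S(e^{y_i})=q^i$ and $a(t)\leq1/t$, so $S(N_i)=q^i+O(1)$ by \eqref{sizes}. The upper limit in \eqref{criterion} is therefore at least $1+\theta/2$.

Suppose, finally, that $y_i/q^i\to\infty$ along $J$. For large $n$, let $i$ be the largest element of $J$ with $M_i\leq n$. Since $b_k\leq L/(n+1)$ for $k\geq n$,
$$S_B(n)\leq\sum_{k<n}b_k+L\leq(1+\theta)\sum_{j=0}^iq^j+L=O(q^i),$$
while $\log n\geq y_i/2$. Hence $S_B(n)=o(\log n)$, and the lemma is proved.\qed

\end{document}
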